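\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
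\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Dean--Kawasaki equation with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dean--Kawasaki equation is known to have only particle solutions when the interaction is smooth, whereas certain singular drifts produce solutions of a different kind. We locate the boundary between the two regimes. For measure-valued processes with Dean--Kawasaki noise, we show that (i) the semimartingale property on $C^2$ test functions already forces a locally finite support at almost every time, and this fails for $C^{2+\delta}$; (ii) the leading coefficient of any second order drift must count the atoms; (iii) for an arbitrary measurable interaction force, the solutions of the Dean--Kawasaki equation are exactly the empirical measures of weak solutions of the underlying particle system. Coulomb and logarithmic interactions are included, and particles may collide. We also prove that the pure-noise equation has no solution on any Riemannian manifold, as expected by Dello Schiavo and Konarovskyi.
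\\[2ex]
\noindent{\textbf{Keywords:} Dean--Kawasaki equation, Singular interactions, Wasserstein diffusion, Affine processes.}
\\[2ex]
\noindent{\textbf{MSC2020 subject classifications:} 60H15, 60G57, 60K35, 82C31.}
\end{abstract}

\section{Introduction}

The Dean--Kawasaki equation
\begin{equation}\label{eq:DK}
\partial_t\mu=\frac\alpha2\Delta\mu-\nabla\cdot\big(b(t,x,\mu)\,\mu\big)+\nabla\cdot(\sqrt\mu\,\xi),
\end{equation}
where $\xi$ is an $\R^d$-valued space-time white noise, is a basic model of fluctuating hydrodynamics. It was proposed by \citet{Kaw94} and \citet{Dea96} for the density of interacting Brownian particles, and its role in physics is surveyed in \citet{VLW20}. A large mathematical literature deals with discretized or regularized noise; see for instance \citet{CF23,FG24}, and \citet{JSW26} for singular interactions. Here the noise is white, and the equation is read as a martingale problem.

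In this form the equation is very rigid. For $b=0$, \citet{KLR19} showed by duality that a probability-valued solution exists only if $\alpha$ is a positive integer $N$, and that it is then the empirical measure of $N$ particles. A Girsanov transformation extends this to smooth bounded interaction potentials \citep{KLR20}, and there are versions for infinite mass \citep{KM24} and for kinetic models \citep{MRZ24}. For $\alpha=0$ and a bounded force there is no solution on $\R^d$ or the flat torus \citep{DSK25}. On the other hand, the same noise with a more singular drift gives rise to the Wasserstein diffusion of \citet{RS09}, which has no atoms, and to the coalescing systems of \citet{KR19,KR24}, whose atoms have varying masses. To our knowledge it has remained open where rigidity ends. This includes the question of whether it holds for singular interactions, where the force need not be square integrable and a change of measure is not available, and the question of which drifts are compatible with the noise at all.

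We show that the answer is governed by the number of derivatives that the drift takes from a test function. With fewer than two derivatives there can be no noise. With exactly two, the process is a system of particles, and the second order part of the drift is uniquely determined. With any number above two, solutions without atoms exist, but densities require at least $2+d/2$. As a consequence we classify the solutions of \eqref{eq:DK} for every $\alpha$ and every measurable $b$.

Our results parallel the work of \citet{KL18} on affine processes with compact state space in $\R^d$. They test such a process against nonnegative affine functions, and find that it cannot diffuse, whatever the drift. They also find that its jump intensities are multiples of integer-valued functions, which they call jump counters. The noise in \eqref{eq:DK} has a covariance that is linear in $\mu$, and the probability measures on a torus form a compact convex set, so we are facing an infinite-dimensional version of that situation. The finite-dimensional results do not apply, but both steps have counterparts. Nonnegativity excludes diffusion on the part of $\mu$ that has no atoms, and on the atoms the leading coefficient of the drift takes over the role of the jump counter. Neither duality nor a change of measure is needed.

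Section~\ref{S:setup} contains the definitions and the main theorems. Section~\ref{S:diff} determines where diffusion can occur, and Section~\ref{S:drift} introduces counters and identifies the drift. In Section~\ref{S:ex} we return to \eqref{eq:DK} and show by examples that the thresholds are sharp. Two appendices deal with the labelling of colliding particles and with nonnegative semimartingales. We write $\mu(f)=\int f\,d\mu$, and $B_r(x)$ is the closed ball with center $x$ and radius $r$. The symmetric and the positive semidefinite $d\times d$ matrices are denoted by $\S^d$ and $\S^d_+$, and $\Pcal(\R^d)$ is the space of probability measures with the weak topology. For non-integer $s$, $C^s$ is the usual H\"older space. For compact $K$, $C^s_K$ is the Banach space of $C^s$ functions supported in $K$. For stochastic calculus we follow \citet{RY99}.

\section{Setup and main results}\label{S:setup}

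We work on a filtered probability space satisfying the usual conditions. Let $D\subseteq\R^d$ be open, and let $\mu=(\mu_t)_{t\ge0}$ be an adapted, vaguely continuous process of positive Radon measures on $D$. A {\em mobility} is an $\S^d_+$-valued random field $a_t(x)$, measurable for the product of the progressive $\sigma$-field and the Borel $\sigma$-field of $D$, such that the measures
\[
\gamma_t(dx)=\tr a_t(x)\,\mu_t(dx)
\]
satisfy $\int_0^T\gamma_t(K)dt<\infty$ a.s.\ for all $T>0$ and all compact $K\subset D$. The main case is $a=\id$, where $\gamma_t$ is a constant multiple of $\mu_t$.

\begin{definition}\label{D:DK}
Let $s\ge1$. We call $\mu$ a {\em Dean--Kawasaki process of order $s$} with mobility $a$ if, for every $f\in C^s_c(D)$, the process $\mu(f)$ is a semimartingale with quadratic variation
\begin{equation}\label{eq:QV}
[\mu(f)]_t=\int_0^t\mu_r\big(\langle\nabla f,a_r\nabla f\rangle\big)dr.
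\end{equation}
Its canonical decomposition is written $\mu(f)=\mu_0(f)+A(f)+M(f)$, where $A(f)$ has finite variation and $M(f)$ is a local martingale.
\end{definition}

Nothing is assumed about the form of $A(f)$, which need not even be absolutely continuous in time. Our first result holds in this generality.

\begin{theorem}\label{T:diff}
Let $\mu$ be a Dean--Kawasaki process of order $s$. Then the following statements hold almost surely.
\begin{enumerate}
\item\label{T:diff:1} If $s<2$, there is no diffusion: $\gamma_t=0$ for almost every $t$.
\item\label{T:diff:2} If $s=2$, then $\gamma_t$ is purely atomic for almost every $t$, and
\begin{equation}\label{eq:count}
\int_0^T\Big(\sum_{x\in K\colon\mu_t(\{x\})>0}(\tr a_t(x))^2\Big)^{1/2}dt<\infty
\end{equation}
for all $T>0$ and all compact $K\subset D$. In particular, if $a=\id$, then $\supp\mu_t$ is locally finite for almost every $t$.
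\item\label{T:diff:3} If $s>2$, then for almost every $t$ the measure $\gamma_t$ is concentrated on a set of $\sigma$-finite $(2s-4)$-dimensional Hausdorff measure. In particular, it is singular if $s<2+d/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The thresholds $2$ and $2+d/2$ cannot be raised; see Examples~\ref{ex:W} and~\ref{ex:density}. Exceptional times do occur in \ref{T:diff:2}, since the process of \citet{KR19} starts from Lebesgue measure. The systems of \citet{DS22,DS24} have a dense set of atoms, and are therefore not of order two. They solve a martingale problem posed on a different class of functionals.
\end{remark}

To describe the drift, we assume that it is given by a random distribution, as it is in an equation of the form $\partial_t\mu=\Xi+\nabla\cdot(\sqrt\mu\,\xi)$.

\begin{definition}\label{D:drift}
A Dean--Kawasaki process of order two has {\em drift} $\Xi$ if each $\Xi_t(\omega)$ is a distribution of order at most two on $D$, the process $\Xi(f)$ is progressively measurable with $A(f)=\int_0^\cdot\Xi_t(f)dt$ for every $f\in C^2_c(D)$, and the norm $\|\Xi_t\|_K$ of $\Xi_t$ on $C^2_K$ satisfies $\int_0^T\|\Xi_t\|_Kdt<\infty$ a.s.\ for all $T>0$ and all compact $K\subset D$.
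\end{definition}

Given the last condition, it is enough by mollification to pose the martingale problem for $f\in C_c^\infty(D)$. The next theorem lists the possible drifts.

\begin{theorem}\label{T:drift}
Let $\mu$ be a Dean--Kawasaki process of order two with drift $\Xi$. Suppose that $\tr a$ is bounded, and bounded away from zero, on $\Omega\times\R_+\times K$ for every compact $K\subset D$. Then, almost surely, $\int_0^T\#(K\cap\supp\mu_t)\,dt<\infty$ for all $T$ and $K$, and for almost every $t$ there are $p_t(x)\in\R^d$ and $q_t(x)\in\R$ such that
\begin{equation}\label{eq:drift}
\Xi_t(f)=\sum_{x\in\supp\mu_t}\Big(\frac12\tr\big(a_t(x)\nabla^2f(x)\big)+\langle p_t(x),\nabla f(x)\rangle+q_t(x)f(x)\Big)
\end{equation}
for all $f\in C^2_c(D)$.
\end{theorem}

For $a=\id$ the leading term is $\frac12\sum_{x\in\supp\mu_t}\Delta f(x)$, in which every atom has weight one regardless of its mass. This is the drift found by \citet{KR19} for one particular process on the line. The theorem says that it is the only possibility, up to the terms $p$ and $q$, which move the atoms and change their masses; see Example~\ref{ex:masses}.

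Now let $\alpha\in\R$, and let $b\colon\R_+\times\R^d\times\Pcal(\R^d)\to\R^d$ be Borel. A {\em solution} of \eqref{eq:DK} is a continuous $\Pcal(\R^d)$-valued process $\mu$ such that $\int_0^T\int_K|b(t,x,\mu_t)|\mu_t(dx)dt<\infty$ a.s.\ for all $T$ and all compact $K$, and which is a Dean--Kawasaki process of order two with $a=\id$ and drift
\[
\Xi_t(f)=\mu_t\Big(\frac\alpha2\Delta f+\langle b(t,\cdot,\mu_t),\nabla f\rangle\Big).
\]
The integrability condition only says that the drift is defined. The martingale solutions of \citet{KLR19,KLR20} on $\R^d$, normalized to unit mass, are solutions in this sense.

\begin{theorem}\label{T:DK}
If $\mu$ is a solution of \eqref{eq:DK}, then $\alpha$ is a positive integer $N$, and $\mu$ has the same law as $\mu^X=\frac1N\sum_{i=1}^N\delta_{X^i}$ for some weak solution\footnote{Weak solutions are defined for all times, with a drift that is a.s.\ integrable on bounded intervals. The $W^i$ are independent standard Brownian motions in $\R^d$.} $X$ of
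\begin{equation}\label{eq:SDE}
dX^i_t=b(t,X^i_t,\mu^X_t)\,dt+\sqrt N\,dW^i_t,\qquad i=1,\ldots,N.
\end{equation}
Conversely, $\mu^X$ solves \eqref{eq:DK} with $\alpha=N$ for every weak solution $X$ of \eqref{eq:SDE}.
\end{theorem}

The converse part is the original computation of \citet{Dea96}. Since $b$ is arbitrary, the theorem applies under any convention for self-interaction or principal values.

A lattice model relates jump counters to \eqref{eq:drift}. Consider an affine process of probability measures on a periodic grid of mesh $h$, whose jumps move a mass $m$ to a neighboring site. In the terminology of \citet[Section~4]{KL18}, the normalized jump counter for leaving the site $x$ is $\psi(x)=\mu(\{x\})/m$, and their Lemma~4.2 shows that it is an integer. If each such jump has intensity $\psi(x)/(2mh^2)$, then the predictable quadratic variation of $\mu(f)$ is a discrete form of \eqref{eq:QV} with $a=\id$, and the drift is $\frac12\sum_x\psi(x)\Delta_hf(x)$, where $\Delta_h$ is the discrete Laplacian. The jumps disappear as $h\to0$, but the counter can still be read off from the second order part of the drift. We give an analogous definition in Section~\ref{S:drift}.

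\section{Diffusion}\label{S:diff}

This section is devoted to Theorem~\ref{T:diff}. For $f\ge0$, the set $\{\mu\colon\mu(f)=0\}$ is a face of the state space, and $\mu(f)$ cannot fluctuate much near zero unless it has a large drift. A measure without atoms is close to all the faces defined by bump functions of small support. We compare the fluctuations in these directions with the total drift that is available.

Let $\mu$ be a Dean--Kawasaki process of order $s$. Write $U^r$ for the closed $r$-neighborhood of a set $U$. Fix $T>0$, a compact set $K_0\subset D$, and $r_0>0$ such that $K=K_0^{r_0}\subset D$. By vague continuity, $m=\sup_{t\le T}\mu_t(K)$ is finite. Set $\kappa=2\sqrt d$, and let $\eps$ range over the numbers $2^{-n}\le1$ with $\kappa\eps\le r_0$. In this section, constants $C$ depend only on $d$ and $s$.

Choose $\eta_1,\ldots,\eta_d\in C_c^\infty((-1,2)^d)$ with $0\le\eta_j\le3$ and $\eta_j(x)=1+x_j$ near $[0,1]^d$. For $z\in\Z^d$ and $i=(z,j)$ define
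\[
Q_z=\eps(z+[0,1)^d),\qquad f_i(x)=\eta_j(x/\eps-z),\qquad Y^i=\mu(f_i).
\]
For compact $U\subseteq K_0$, let $I_\eps(U)$ be the set of all $(z,j)$ with $Q_z\cap U\ne\emptyset$. The support of $f_{(z,j)}$ lies in $B_{\kappa\eps}(x)$ for every $x\in Q_z$, and no point belongs to more than $3^dd$ supports. Therefore
\begin{equation}\label{eq:overlap}
\sum_{i\in I_\eps(U)}Y^i_t\le C\mu_t(U^{\kappa\eps}),\qquad
\Big\|\sum_{i\in I_\eps(U)}c_if_i\Big\|_{C^r}\le C\eps^{-r}\max_i|c_i|\quad\text{for $r\in\{1,s\}$}.
\end{equation}
Let $\Lambda_\eps^U$ be the total variation measure on $[0,T]$, with respect to the Euclidean norm, of the vector-valued process $(\eps^sA(f_i))_{i\in I_\eps(U)}$. Write $\Lambda_\eps=\Lambda_\eps^{K_0}$ and $L_\eps=\Lambda_\eps([0,T])$.

The first lemma bounds the available drift. Its proof is the classical randomization argument for operators with values in $L^0$.

\begin{lemma}\label{L:budget}
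The family $(L_\eps)$ is bounded in probability. Consequently $\liminf_nL_{\eps_n}<\infty$ a.s.\ along every deterministic sequence $(\eps_n)$.
\end{lemma}

\begin{proof}
Let $\Vcal$ be the space of continuous adapted processes of finite variation on $[0,T]$ that start at zero, and let $\TV$ denote total variation. The metric $\E[1\wedge\TV(A-A')]$ makes $\Vcal$ a complete metrizable topological vector space. The linear map $A\colon C^s_K\to\Vcal$ has a closed graph. Indeed, if $f_n\to f$ in $C^s_K$, then $\mu(f_n)\to\mu(f)$ uniformly on $[0,T]$, and $M(f_n)\to M(f)$ uniformly in probability by \eqref{eq:QV}, so $A(f)$ is the only possible limit of $A(f_n)$. The closed graph theorem \citep[Theorem~2.15]{Rud91} shows that $A$ is continuous. With $C$ from \eqref{eq:overlap}, we thus have
\[
p(R):=\sup\big\{\P(\TV(A(f))>R)\colon f\in C_K^s,\ \|f\|_{C^s}\le C\big\}\to0\qquad\text{as $R\to\infty$}.
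\]

Let $\zeta_i$, $i\in I_\eps(K_0)$, be independent uniform signs on an auxiliary space, and set $V=\TV(A(\eps^s\sum_i\zeta_if_i))$. For fixed $\omega$, write $\eps^sdA(f_i)=h_i\,d\Lambda_\eps$ with $\sum_ih_i^2=1$. Then $V=\int_0^T|\sum_i\zeta_ih_i|\,d\Lambda_\eps$. The sum $\sum_i\zeta_ih_i$ has second moment one and fourth moment at most three, so H\"older's inequality gives $\E_\zeta[V]\ge L_\eps/\sqrt3$ and $\E_\zeta[V^2]\le L_\eps^2$. By the Paley--Zygmund inequality, $\P_\zeta(V\ge L_\eps/4)\ge1/12$. Fubini's theorem and \eqref{eq:overlap} now yield $\P(L_\eps>4R)\le12p(R)$. The last assertion follows from Fatou's lemma.
\end{proof}

The second lemma bounds the diffusion that takes place where $\mu_t$ has little mass.

\begin{lemma}\label{L:key}
Let $U\subseteq K_0$ be compact, and let $\theta_\eps\in(0,\infty]$ be deterministic. There are random variables $R_\eps$, tending to zero in probability as $\eps\to0$, such that a.s., for all $0\le u\le v\le T$,
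\begin{multline}\label{eq:key}
\int_u^v\gamma_t\big(\{x\in U\colon3\mu_t(B_{\kappa\eps}(x))\le\theta_\eps\}\big)dt\\
\le R_\eps+2\eps^{2-s}\int_u^v\Big(\sum_{i\in I_\eps(U)}(Y^i_t\wedge2\theta_\eps)^2\Big)^{1/2}\Lambda_\eps^U(dt).
\end{multline}
\end{lemma}

\begin{proof}
Sums run over $I_\eps(U)$. Let $g=g_{\theta_\eps}$ be the function in Lemma~\ref{L:nonneg}\ref{L:nonneg:1}, so that $0\le g(y)\le y\wedge2\theta_\eps$. That lemma gives
\begin{equation}\label{eq:key2}
\eps^2\sum_i\int_u^v\one_{\{Y^i_t\le\theta_\eps\}}d[Y^i]_t\le\eps^2\sum_i(Y^i_v)^2-2(N_v-N_u)-2\eps^2\sum_i\int_u^vg(Y^i_t)dA_t(f_i),
\end{equation}
where $N=\eps^2\sum_i\int_0^\cdot g(Y^i_t)dM_t(f_i)$.

For $x\in Q_z$ we have $\eps^2\sum_j\langle\nabla f_{(z,j)},a_t\nabla f_{(z,j)}\rangle(x)=\tr a_t(x)$ and $Y^{(z,j)}_t\le3\mu_t(B_{\kappa\eps}(x))$ for every $j$. Hence the left-hand side of \eqref{eq:key2} dominates that of \eqref{eq:key}. By the Cauchy--Schwarz inequality, the last term in \eqref{eq:key2} is at most the last term in \eqref{eq:key}. The remaining terms are bounded by $R_\eps=C\eps^2m^2+4\sup_{t\le T}|N_t|$. Finally, \eqref{eq:overlap} shows that $\sum_ig(Y^i_t)f_i$ has gradient bounded by $Cm/\eps$. Thus $[N]_T\le C\eps^2m^2\int_0^T\gamma_t(K)dt$ by the polarized form of \eqref{eq:QV}, and $R_\eps\to0$ in probability.
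\end{proof}

We apply Lemma~\ref{L:key} in two ways, first with a small level $\theta_\eps$ and then with a small set $U$.

\begin{proposition}\label{P:density}
Let $s\ge2$. Almost surely, for almost every $t\le T$,
\[
\limsup_{r\to0}r^{4-2s}\mu_t(B_r(x))>0\qquad\text{for $\gamma_t$-almost every $x\in K_0$.}
\]
\end{proposition}

\begin{proof}
Let $E_t$ be the set of $x\in K_0$ for which the limit superior vanishes. Apply Lemma~\ref{L:key} with $U=K_0$ and $\theta_\eps=\delta\eps^{2s-4}$, where $\delta>0$ is rational. By a diagonal argument there is a deterministic sequence $\eps_n\to0$ along which $R_\eps\to0$ a.s.\ for all such $\delta$. Each $x\in E_t$ belongs to the set on the left of \eqref{eq:key} for all small $\eps$. Moreover, $\sum_i(Y^i_t\wedge2\theta_\eps)^2\le2\theta_\eps\sum_iY^i_t\le C\theta_\eps m$. The powers of $\eps$ cancel, and Fatou's lemma gives
\[
\int_0^T\gamma_t(E_t)dt\le C\sqrt{\delta m}\,\liminf_nL_{\eps_n}.
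\]
The limit inferior is finite by Lemma~\ref{L:budget}, and we let $\delta\to0$.
\end{proof}

\begin{proposition}\label{P:count}
Let $s=2$. Then \eqref{eq:count} holds a.s.\ with $K_0$ in place of $K$.
\end{proposition}

\begin{proof}
Let $\Ucal$ be the countable family of intersections of $K_0$ with closed balls of rational center and radius. Apply Lemma~\ref{L:key} with $\theta_\eps=\infty$, and choose a deterministic sequence along which $R_\eps\to0$ a.s.\ for every $U\in\Ucal$. Fix $\omega$ outside a nullset. By Lemma~\ref{L:budget}, and since $\Lambda_\eps^U\le\Lambda_\eps$, there is a subsequence depending on $\omega$ along which $\Lambda_\eps$ and all $\Lambda^U_\eps$, $U\in\Ucal$, converge weakly to finite measures $\Lambda$ and $\Lambda^U$ on $[0,T]$. Let $\lambda$ and $\lambda^U$ be the densities of their absolutely continuous parts.

For $0<r\le r_0$ the function $t\mapsto\mu_t(U^r)$ is bounded and upper semicontinuous. Using \eqref{eq:overlap} in \eqref{eq:key}, and sending first $\eps$ and then $r$ to zero, we obtain
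\[
\int_u^v\gamma_t(U)dt\le C\int_{[u,v]}\mu_t(U)\Lambda^U(dt),\qquad 0\le u\le v\le T.
\]
Lebesgue's differentiation theorem yields $\gamma_t(U)\le C\mu_t(U)\lambda^U_t$ for almost every $t$.

If $U_1,\ldots,U_k\in\Ucal$ are disjoint, so are the sets $I_\eps(U_l)$ for small $\eps$. Hence $\sum_lc_l\Lambda_\eps^{U_l}\le|c|\Lambda_\eps$ for every $c\in\R^k_+$. This inequality passes to the limits and to their densities, and taking $c$ rational gives $\sum_l(\lambda_t^{U_l})^2\le\lambda_t^2$ for almost every $t$. Consequently, for all $t$ outside a single nullset, $\gamma_t(K)$ is finite and
\[
\sum_{l=1}^k\Big(\frac{\gamma_t(U_l)}{\mu_t(U_l)}\Big)^2\le C^2\lambda_t^2
\]
for all disjoint $U_1,\ldots,U_k\in\Ucal$ of positive $\mu_t$-measure. Given distinct atoms $x_1,\ldots,x_k\in K_0$ of $\mu_t$, let $U_l\ni x_l$ shrink to $x_l$. The ratios converge to $\tr a_t(x_l)$. The integrand in \eqref{eq:count} is therefore at most $C\lambda_t$, which is integrable.
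\end{proof}

It remains to collect the pieces.

\begin{proof}[Proof of Theorem~\ref{T:diff}]
It suffices to consider countably many $T$ and $K_0$. If $s<2$, Lemma~\ref{L:key} with $\theta_\eps=\infty$ gives $\int_0^T\gamma_t(K_0)dt\le R_\eps+C\eps^{2-s}mL_\eps$, which tends to zero in probability by Lemma~\ref{L:budget}. This proves \ref{T:diff:1}. If $s=2$, the limit superior in Proposition~\ref{P:density} equals $\mu_t(\{x\})$, and \ref{T:diff:2} follows from Propositions~\ref{P:density} and~\ref{P:count}. For \ref{T:diff:3}, combine Proposition~\ref{P:density} with the following fact: if $\nu$ is a Radon measure and $\beta>0$, then the set where $\limsup_{r\to0}r^{-\beta}\nu(B_r(x))>0$ has $\sigma$-finite $\beta$-dimensional Hausdorff measure \citep[Theorem~6.9]{Mat95}.
\end{proof}

\section{Counters and drift}\label{S:drift}

From now on $\mu$ is a Dean--Kawasaki process of order two with drift $\Xi$. We extract the second order part of $\Xi_t$ at a point and show that the noise determines it. Theorem~\ref{T:drift} is proved at the end of the section.

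\begin{definition}\label{D:counter}
The {\em counter} of a distribution $\Theta$ of order at most two on $D$ is the function $\psi\colon D\to\S^d$ such that
\[
\lim_{\eps\to0}\eps^2\,\Theta\Big(\varphi\Big(\frac{\cdot-x}\eps\Big)\Big)=\frac12\tr\big(\psi(x)\nabla^2\varphi(0)\big)\qquad\text{for all $x\in D$ and $\varphi\in C^2_c(\R^d)$}.
\]
The counter of $\Xi_t$ is denoted by $\psi_t$.
\end{definition}

To see that the counter exists, let $K\subset D$ be compact. By the Hahn--Banach and Riesz theorems there are finite measures $\nu_0,\nu_1,\nu_2$ on $K$, with values in $\R$, $\R^d$ and $\S^d$, such that
\begin{equation}\label{eq:Riesz}
\Theta(f)=\int f\,d\nu_0+\int\langle\nabla f,d\nu_1\rangle+\frac12\int\tr(\nabla^2f\,d\nu_2),\qquad f\in C^2_K.
\end{equation}
Dominated convergence gives $\psi(x)=\nu_2(\{x\})$ for $x$ in the interior of $K$. In particular, $\psi$ is locally bounded and vanishes outside a countable set. Lower order terms do not affect it, however singular their coefficients are.

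The next proposition is the analogue of the integrality of jump counters. For $a=\id$ it says that the counter equals the identity $\mu_t$-almost everywhere.

\begin{proposition}\label{P:counter}
Almost surely, for almost every $t$,
\[
\psi_t(x)=a_t(x)\qquad\text{for $\mu_t$-almost every $x\in D$.}
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(D)$ and a compact set $K\subset D$ whose interior contains $\supp\chi$. Consider $\Phi(x,y)=\chi(x)\chi(y)k(x,y)$ with $k$ smooth and symmetric, and put $h_t(x)=\int\Phi(x,y)\mu_t(dy)$. We claim that
\begin{equation}\label{eq:Ito2}
\mu_t(h_t)-\mu_0(h_0)=\int_0^t\Big(2\,\Xi_r(h_r)+\int\tr\big(a_r(x)\nabla_x\nabla_y\Phi(x,x)\big)\mu_r(dx)\Big)dr+N_t,
\end{equation}
where $N$ is a continuous local martingale with $[N]_t=4\int_0^t\mu_r(\langle\nabla h_r,a_r\nabla h_r\rangle)dr$; compare the It\^o formula in \citet{KLR20}. If $k$ is a symmetric polynomial, then $\Phi$ is a linear combination of functions $f(x)f(y)$ with $f\in C^2_K$, and \eqref{eq:Ito2} follows from It\^o's formula for $\mu(f)^2$. In general, approximate $k$ in $C^2$ on $K\times K$ by symmetric polynomials. All terms converge, locally uniformly in probability, because $\|\Xi_r\|_K$ and $\gamma_r(K)$ are locally integrable and $\mu_r(K)$ is locally bounded.

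Now fix $e\in\R^d$ and an even function $\varphi\in C_c^\infty(\R^d)$ with $\varphi(w)=\frac12\langle e,w\rangle^2$ near the origin. Take $k(x,y)=\eps^2\varphi((x-y)/\eps)$ with $\eps\le1$, and write $h^\eps_r$ for $h_r$. Then
\[
\nabla_x\nabla_y\Phi(x,x)=-\chi(x)^2ee^\top,\qquad\|h^\eps_r\|_{C^1}\le C\eps\mu_r(K),\qquad\|h^\eps_r\|_{C^2}\le C\mu_r(K),
\]
with $C$ depending only on $\chi$ and $\varphi$. As $\eps\to0$, the left-hand side of \eqref{eq:Ito2} and $N_t$ therefore tend to zero in probability. Furthermore, $\nabla^2h_r^\eps(x)\to\chi(x)^2\mu_r(\{x\})ee^\top$ for every $x$. Representing $\Xi_r(\omega)$ as in \eqref{eq:Riesz}, separately for each $r$ and $\omega$, we get
\[
2\,\Xi_r(h_r^\eps)\to\sum_x\chi(x)^2\mu_r(\{x\})\langle e,\psi_r(x)e\rangle=\mu_r\big(\chi^2\langle e,\psi_re\rangle\big).
\]
Since $|\Xi_r(h^\eps_r)|\le C\|\Xi_r\|_K\,\mu_r(K)$, dominated convergence in \eqref{eq:Ito2} yields
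\[
\int_0^t\mu_r\big(\chi^2\langle e,(\psi_r-a_r)e\rangle\big)dr=0\qquad\text{for all $t$, a.s.}
\]
The integrand thus vanishes for almost every $r$. Countably many choices of $\chi$ and $e$ determine the $\S^d$-valued measure $(\psi_r-a_r)\mu_r$, so this measure is zero.
\end{proof}

We next show that the drift cannot act where there is no mass.

\begin{lemma}\label{L:support}
Suppose $\tr a$ is bounded on $\Omega\times\R_+\times K$ for every compact $K\subset D$. Then, almost surely, $\supp\Xi_t\subseteq\supp\mu_t$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $B\subset D$ be a closed ball with rational center and radius, and let $f\in C^2_B$. The nonnegative semimartingale $Y=\mu(f^2)$ satisfies $d[Y]_t=4\mu_t(f^2\langle\nabla f,a_t\nabla f\rangle)dt\le CY_tdt$ for some constant $C$. Lemma~\ref{L:nonneg}\ref{L:nonneg:2} shows that $\one_{\{\mu_t(B)=0\}}\Xi_t(f^2)=0$ for almost every $t$, a.s. Since $C^2_B$ is separable and $\Xi_t$ is continuous on it, the nullsets can be chosen independently of $f$ and $B$. By polarization, $\Xi_t(fg)=0$ for all $f,g\in C^2_B$ whenever $\mu_t(B)=0$. Every test function supported in the interior of $B$ is such a product, and the lemma follows.
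\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:drift}]
Fix $(t,\omega)$ for which the conclusions of Proposition~\ref{P:counter} and Lemma~\ref{L:support} hold. Since $a_t$ vanishes nowhere and $\psi_t$ vanishes outside a countable set, $\mu_t$ is purely atomic, and $\psi_t=a_t$ at every atom.

Let $K\subset D$ be compact, let $K'\subset D$ be a compact neighborhood of $K$, and let $x_1,\ldots,x_k\in K$ be distinct atoms. Choose $\varphi\in C^2_c(\R^d)$ with $\nabla^2\varphi(0)=2\,\id$. For small $\eps$ the functions $\eps^2\varphi((\cdot-x_l)/\eps)$ have disjoint supports in $K'$, so the $C^2$ norm of their sum is bounded by a constant $C$ that does not depend on $k$. Definition~\ref{D:counter} then gives
\[
\sum_{l=1}^k\tr a_t(x_l)=\sum_{l=1}^k\tr\psi_t(x_l)\le C\|\Xi_t\|_{K'}.
\]
As $\tr a$ is bounded away from zero on $K$, the number of atoms in $K$ is at most a constant times $\|\Xi_t\|_{K'}$. Thus the atoms form a locally finite set, which equals $\supp\mu_t$, and the integrability statement follows.

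By Lemma~\ref{L:support}, $\Xi_t$ is supported in this locally finite set. A distribution of order at most two supported at a point is a linear combination of derivatives of order at most two of the Dirac mass \citep[Theorem~2.3.4]{Hor90}. The second order coefficient at $x$ is $\frac12\psi_t(x)=\frac12a_t(x)$, which proves \eqref{eq:drift}.
\end{proof}

\section{Classification and examples}\label{S:ex}

We now specialize to drifts whose leading part is linear in $\mu$, so that the counter is proportional to the mass. We then discuss to what extent the results are optimal.

\paragraph{Quantization of mass.} The following statement is local, and allows for infinite mass and degenerate noise.

\begin{proposition}\label{P:integer}
Let $\mu$ be a Dean--Kawasaki process of order two whose mobility satisfies $a_t(x)\ne0$ everywhere, and whose drift is
\[
\Xi_t(f)=\mu_t\Big(\frac\alpha2\tr(a_t\nabla^2f)+\langle b_t,\nabla f\rangle\Big)
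\]
for some $\alpha\in\R$ and some random vector field $b$ that is a.s.\ locally integrable for $\mu_t(dx)dt$. If $\alpha\le0$, then $\mu=0$. If $\alpha>0$, then almost surely $\alpha\mu_t$ is integer-valued for every $t$, and is a sum of Dirac masses at distinct points for almost every $t$.
\end{proposition}

\begin{proof}
The counter is $\psi_t(x)=\alpha\mu_t(\{x\})a_t(x)$. By Proposition~\ref{P:counter}, for almost every $t$ we have $\alpha\mu_t(\{x\})=1$ for $\mu_t$-almost every $x$. This gives the claims for almost every $t$. They extend to every $t$ by continuity, since the integer-valued Radon measures form a vaguely closed set.
\end{proof}

For instance, one can take $D$ to be a phase space and $a$ the projection onto the velocity variables, which gives the quantization of mass for kinetic models with singular forces. The proposition also confirms the expectation of \citet[Section~3]{DSK25} that their non-existence theorem holds on all Riemannian manifolds. Their method is limited there by the cut locus, which plays no role for us.

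\begin{corollary}\label{C:manifold}
On any Riemannian manifold, consider the martingale problem for \eqref{eq:DK} formed with the Riemannian gradient and the Laplace--Beltrami operator, with a force that is locally integrable for $\mu_t(dx)dt$. If $\alpha\le0$, the only vaguely continuous solution is zero. If $\alpha>0$, then $\alpha\mu_t$ is integer-valued for all $t$.
\end{corollary}

\begin{proof}
In a chart, a solution satisfies the hypotheses of Proposition~\ref{P:integer} with $a$ equal to the inverse of the metric tensor. The first order part of the Laplace--Beltrami operator is absorbed in $b$.
\end{proof}

\paragraph{Singular interactions.} To complete the classification we have to attach labels to the atoms. If particles collide, a careless labelling produces local time terms that do not appear in \eqref{eq:SDE}. This issue is resolved in Appendix~\ref{A:label}.

\begin{proof}[Proof of Theorem~\ref{T:DK}]
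Let $\mu$ be a solution. Since it has unit mass, Proposition~\ref{P:integer} shows that $\alpha$ is a positive integer $N$, and that $\nu_t=N\mu_{t/N}$ is a sum of $N$ Dirac masses, located at distinct points for almost every $t$. The process $\nu$ has mobility $\id$ and drift $\nu_t(\frac12\Delta f+\langle\widetilde b(t,\cdot,\nu_t),\nabla f\rangle)$, where $\widetilde b(t,x,\nu)=N^{-1}b(t/N,x,\nu/N)$. Let $\widetilde X$ be the particle system given by Proposition~\ref{P:label}. Then $X_t=\widetilde X_{Nt}$ is a weak solution of \eqref{eq:SDE}, and $\mu^X$ has the law of $\mu$. The converse follows by applying It\^o's formula to $\frac1N\sum_if(X^i)$.
\end{proof}

In the next two examples $b$ is given by the displayed integral where it converges absolutely, and may be defined in any measurable way elsewhere.

\begin{example}
Let $d\ge3$ and $V(x)=|x|^{2-d}$, and consider the Coulomb force
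\[
b(x,\mu)=-\int_{y\ne x}\nabla V(x-y)\mu(dy).
\]
Away from collisions, the drift in \eqref{eq:SDE} is $-\nabla H/N$, where $H(x)=\sum_{i<j}V(x^i-x^j)$ is harmonic. Starting from distinct points, $H(X)$ is therefore a nonnegative local supermartingale up to the first collision or explosion time, and has bounded paths. The particles stay apart and the drift stays bounded, so \eqref{eq:SDE} has a unique global solution. By Theorem~\ref{T:DK}, equation \eqref{eq:DK} with $\alpha=N$ has a solution, unique in law, from the uniform measure on any $N$ distinct points. For no value of $\alpha$ does it have a solution starting from a density.
\end{example}

\begin{example}
Let $d=1$ and $0<\lambda<2$, and consider the logarithmic interaction
\[
b(x,\mu)=\lambda\int_{y\ne x}\frac{\mu(dy)}{x-y}.
\]
For $N=2$, equation \eqref{eq:SDE} has a weak solution in which $(X^1+X^2)/2$ is a Brownian motion and $R=(X^1-X^2)/2$ is an independent Bessel process of dimension $1+\lambda/2$. The particles collide. The integral $\int R_t^{-1}dt$ stays finite, while $\int R_t^{-2}dt$ diverges at the first collision. Thus Theorem~\ref{T:DK} covers solutions whose force cannot be removed by a Girsanov transformation.
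\end{example}

\paragraph{Sharpness.} The first example shows that the lower order terms in Theorem~\ref{T:drift} do occur. The other two concern the thresholds in Theorem~\ref{T:diff}.

\begin{example}\label{ex:masses}
Let $p^i$ and $q^i$, $i=1,\ldots,n$, be progressively measurable and locally integrable, and suppose that $m^i_t=m^i_0+\int_0^tq^i_rdr$ stays positive. Let
\[
dX^i_t=\frac{p^i_t}{m^i_t}dt+\frac1{\sqrt{m^i_t}}dW^i_t.
\]
By It\^o's formula, $\mu=\sum_im^i\delta_{X^i}$ is a Dean--Kawasaki process of order two with $a=\id$ and drift $\sum_i(\frac12\Delta f+\langle p^i_t,\nabla f\rangle+q^i_tf)(X^i_t)$.
\end{example}

\begin{example}\label{ex:W}
Let $\mu$ be the stationary Wasserstein diffusion on $[0,1]$ with parameter $\beta>0$, restricted to $D=(0,1)$. We use the following facts from \citet{RS09}. The measure $\mu_t$ is distributed as the image of Lebesgue measure under a normalized gamma process. After a linear change of time, $\mu(f)$ is a semimartingale satisfying \eqref{eq:QV} with $a=1$ for every $f\in C_c^\infty(D)$, and its drift is a fixed linear combination of $\mu_t(f'')$ and
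\[
\sum_I\Big(\frac{f''(I_+)+f''(I_-)}2-\frac{f'(I_+)-f'(I_-)}{|I|}\Big),
\]
where $I=(I_-,I_+)$ runs over the gaps of $\supp\mu_t$.

For $\delta\in(0,1)$, each summand is at most $\|f\|_{C^{2+\delta}}|I|^\delta$ in absolute value. The gap lengths have a Poisson--Dirichlet law, so
\[
\E\Big[\sum_I|I|^\delta\Big]=\beta\int_0^1x^{\delta-1}(1-x)^{\beta-1}dx<\infty.
\]
By mollification, the decomposition of $\mu(f)$ extends to $f\in C^s_c(D)$ for $s>2+\delta$. Hence $\mu$ is a Dean--Kawasaki process of every order $s>2$. Since the gamma process is strictly increasing, $\mu_t$ has no atoms for almost every $t$.
\end{example}

\begin{example}\label{ex:density}
Let $s>2+d/2$, and choose a real number $k$ with $1+d/2<k<s-1$. Let $\sigma$ be bounded and Lipschitz with $\sigma(r)=\sqrt r$ on $[\frac12,\frac32]$. On the unit torus consider
\[
\partial_t\rho=-(-\Delta)^k\rho+\nabla\cdot(\sigma(\rho)\xi),\qquad\rho_0=1.
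\]
The kernel $G_t$ of $S_t=e^{-t(-\Delta)^k}$ satisfies $\int_0^\infty\|\nabla G_t\|^2_{H^\delta}dt\le C\sum_{n\in\Z^d\setminus\{0\}}|n|^{2+2\delta-2k}<\infty$ for small $\delta>0$. The standard Picard iteration and Kolmogorov's criterion, as in \citet[Chapter~3]{Wal86}, therefore give a jointly continuous mild solution. For a trigonometric polynomial $f$, the drift of $\int f\rho_t\,dx$ is $-\int\rho_t(-\Delta)^kf\,dx$. By the mild formulation, its second moment is at most
\[
\|\sigma\|_\infty^2\int_0^\infty\|\nabla S_r(-\Delta)^kf\|_{L^2}^2dr\le C\|f\|_{H^{k+1}}^2.
\]
The semimartingale decomposition thus extends to $H^{k+1}$, which contains $C^s$. Let $\tau>0$ be the first time at which $\sup_x|\rho_t(x)-1|=\frac12$. Then $\mu_t(dx)=\rho_{t\wedge\tau}(x)dx$ is a Dean--Kawasaki process of order $s$ on $(0,1)^d$ with mobility $\one_{\{t\le\tau\}}\id$, and it has a continuous positive density.
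\end{example}

We do not know whether densities are possible at the endpoint $s=2+d/2$, or whether the dimension $2s-4$ is attained for $2<s<2+d/2$.

\appendix

\section{Labelling of particles}\label{A:label}

The result below is related to the unfolding of reflected semimartingales by \citet{Pro09} and to the Markov mapping theorem of \citet{Kur98}. We give a direct proof, which needs no regularity of the drift and no moments. Let $\mathcal N$ be the set of sums of $N$ Dirac masses on $\R^d$, with the weak topology.

\begin{proposition}\label{P:label}
Let $b\colon\R_+\times\R^d\times\mathcal N\to\R^d$ be Borel. Let $\nu$ be a continuous $\mathcal N$-valued Dean--Kawasaki process of order two with mobility $\id$ and drift $\nu_t(\frac12\Delta f+\langle b(t,\cdot,\nu_t),\nabla f\rangle)$, where $b(t,x,\nu_t)$ is a.s.\ locally integrable for $\nu_t(dx)dt$. Assume that the $N$ points of $\nu_t$ are distinct for almost every $t$, a.s. Then there is a weak solution of
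\[
dX^i_t=b\Big(t,X^i_t,\sum_j\delta_{X^j_t}\Big)dt+dB^i_t,\qquad i=1,\ldots,N,
\]
such that $\sum_i\delta_{X^i}$ has the same law as $\nu$.
\end{proposition}

Put $n=Nd$, and let $G$ be the group of orthogonal matrices that permute the $N$ blocks of $\R^n$. Let $Z_t\in\R^n$ list the points of $\nu_t$ in lexicographic order. The process $Z$ is progressively measurable, though it need not be continuous. Since $\{\nu_t\colon t\le T\}$ is tight, $Z$ has locally bounded paths, and continuous $G$-invariant functions of $Z$ are continuous in time. Write $\mathbf b(t,x)=(b(t,x^i,\sum_j\delta_{x^j}))_{i\le N}$ and $\beta_t=\mathbf b(t,Z_t)$. Then $\beta$ is locally integrable, and $\mathbf b(t,\sigma x)=\sigma\mathbf b(t,x)$ for $\sigma\in G$.

\begin{lemma}\label{L:Ito}
There is an $n$-dimensional Brownian motion $W$ with the following property. If $X$ is a continuous semimartingale in $\R^n$, and $\Psi(x,z)$ is smooth and $G$-invariant in $z$, then It\^o's formula for $\Psi(X,Z)$ holds with $dZ$ replaced by $\beta\,dt+dW$ throughout.
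\end{lemma}

\begin{proof}
Call $u(z)=\sum_if(z^i)$ a power sum if $f$ is a polynomial. By localization, $u(Z)$ is a continuous semimartingale with drift $\frac12\Delta u(Z)+\langle\beta,\nabla u(Z)\rangle$, and the martingale parts satisfy $d[M^u,M^v]=\langle\nabla u,\nabla v\rangle(Z)dt$. Let $u_1,\ldots,u_m$ be the power sums of the monomials of degree at most $2N-1$, and let $J(z)$ be their $m\times n$ Jacobian. If the $z^i$ are distinct, $J(z)$ has rank $n$, as one sees from the polynomials $f(x)=\langle e,x-z^i\rangle\prod_{j\ne i}|x-z^j|^2$, $e\in\R^d$. Define the vector stochastic integral
\[
W=\int_0^\cdot\big((J^\top J)^{-1}J^\top\big)(Z_t)\,d(M^{u_1}_t,\ldots,M^{u_m}_t)^\top,
\]
with integrand zero when two points coincide. By L\'evy's theorem $W$ is a Brownian motion. For every power sum $u$ we have $d[W,M^u]=\nabla u(Z)dt$, so $M^u-\int\langle\nabla u(Z),dW\rangle$ has zero quadratic variation. Hence
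\begin{equation}\label{eq:sym}
du(Z)=\langle\nabla u(Z),\beta\,dt+dW\rangle+\tfrac12\Delta u(Z)dt.
\end{equation}

By the product rule, \eqref{eq:sym} extends to the algebra generated by the power sums. This algebra contains all $G$-invariant polynomials. Indeed, the sum of $f_1(z^{i_1})\cdots f_k(z^{i_k})$ over distinct indices is a product of power sums minus sums of the same type with fewer indices. Another application of the product rule proves the lemma for polynomial $\Psi$. In general, approximate $\Psi$ in $C^2$ on balls by polynomials, and average them over $G$ in the variable $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:label}]
For $N=1$, Lemma~\ref{L:Ito} shows that $X=Z$ will do, so let $N\ge2$. After enlarging the probability space, we may assume that it carries independent $n$-dimensional Brownian motions $W^\sigma$, $\sigma\in G$, that are independent of $\nu$ and $W$. We construct a process that follows the orbit $GZ_t$ approximately, and then pass to the limit.

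{\em Step 1: Approximate labellings.} For $\eps\in(0,1]$ define
\[
w_\sigma(x,z)=\frac{e^{\langle x,\sigma z\rangle/\eps}}{\sum_{\tau\in G}e^{\langle x,\tau z\rangle/\eps}},\qquad\Pi_\eps(x,z)=\sum_{\sigma\in G}w_\sigma(x,z)\,\sigma,
\]
and let $X^\eps$ solve
\[
dX^\eps=\Pi_\eps\,(\beta\,dt+dW)+\sum_{\sigma\in G}\sqrt{w_\sigma}\,(\sigma-\Pi_\eps)\,dW^\sigma,\qquad X^\eps_0=Z_0,
\]
with coefficients evaluated at $(X^\eps,Z)$. The functions $\Pi_\eps$ and $\sqrt{w_\sigma}$ are bounded, and Lipschitz in $x$ locally uniformly in $z$, so a unique strong solution exists. Since $\Pi_\eps\Pi_\eps^\top+\sum_\sigma w_\sigma(\sigma-\Pi_\eps)(\sigma-\Pi_\eps)^\top=\id$, we have
\begin{equation}\label{eq:Xeps}
X^\eps_t=X_0^\eps+\int_0^t\Pi_\eps(X^\eps_r,Z_r)\beta_r\,dr+B^\eps_t,
\end{equation}
where $B^\eps$ is a Brownian motion with $d[B^\eps,W]=\Pi_\eps\,dt$. As $\Pi_\eps$ has operator norm at most one, the laws of $(X^\eps,B^\eps)$ are tight.

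{\em Step 2: Convergence to the orbit.} Consider the smooth function
\[
\Psi(x,z)=\frac{|x|^2+|z|^2}2-\eps\log\sum_{\sigma\in G}e^{\langle x,\sigma z\rangle/\eps}.
\]
It is $G$-invariant in $z$ and satisfies
\begin{equation}\label{eq:Psi}
\tfrac12\dist(x,Gz)^2-\eps\log N!\le\Psi(x,z)\le\tfrac12\dist(x,Gz)^2.
\end{equation}
Its gradients are $\nabla_x\Psi=x-\Pi_\eps z$ and $\nabla_z\Psi=z-\Pi_\eps^\top x$. With $\|\cdot\|$ the Hilbert--Schmidt norm, put
\[
h=\tr(\id-\Pi_\eps^\top\Pi_\eps)=\sum_\sigma w_\sigma\|\sigma-\Pi_\eps\|^2=\frac12\sum_{\sigma,\tau}w_\sigma w_\tau\|\sigma-\tau\|^2\in[0,n].
\]
The instantaneous covariance of $(B^\eps,W)$ is the quadratic form $(p,q)\mapsto\sum_\rho w_\rho|\rho^\top p+q|^2$. Lemma~\ref{L:Ito} therefore gives
\begin{equation}\label{eq:dPsi}
d\Psi(X^\eps,Z)=\Big(\langle(\id-\Pi_\eps^\top\Pi_\eps)Z,\beta\rangle+h-\frac S{4\eps}\Big)dt+dM^\eps,
\end{equation}
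where
\begin{align*}
S(x,z)&=\sum_{\sigma,\tau,\rho\in G}w_\sigma w_\tau w_\rho\,\big|\rho^\top(\sigma-\tau)z+(\sigma-\tau)^\top x\big|^2,\\
dM^\eps&=\langle(\id-\Pi_\eps^\top\Pi_\eps)Z,dW\rangle+\sum_\sigma\sqrt{w_\sigma}\,\langle(\sigma-\Pi_\eps)^\top(X^\eps-\Pi_\eps Z),dW^\sigma\rangle.
\end{align*}
The matrix $\id-\Pi_\eps^\top\Pi_\eps$ is positive semidefinite, so its operator norm is at most $h$. In particular $d[M^\eps]\le Ch\,(|X^\eps|^2+|Z|^2)dt$, with $C$ depending only on $N$ and $d$.

To bound $S$ from below, let $\sigma\ne\tau$ carry the two largest weights, $w_\sigma\ge w_\tau$. Every product of two weights with distinct indices is at most $w_\tau$, so $h\le Cw_\tau$. The vectors in the terms of $S$ with this pair $(\sigma,\tau)$ and with $\rho=\sigma$ and $\rho=\tau$ differ by $(\sigma-\tau)^\top(\sigma-\tau)z$. Thus $S\ge\frac12w_\tau^3\,|(\sigma-\tau)^\top(\sigma-\tau)z|^2$. It follows that $S/4\ge c(z)h^3$, where $c(z)$ is a positive constant times
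\[
\min_{\sigma\ne\tau}|(\sigma-\tau)^\top(\sigma-\tau)z|^2.
\]
The function $c$ does not depend on $\eps$, and it is positive when the $z^i$ are distinct, because then $\sigma z\ne\tau z$. From \eqref{eq:Psi}, \eqref{eq:dPsi} and $X^\eps_0=Z_0$ we obtain
\begin{equation}\label{eq:Lyap}
\frac12\dist(X^\eps_t,GZ_t)^2+\frac1\eps\int_0^tc(Z_r)h_r^3\,dr\le\eps\log N!+\int_0^th_r(1+|Z_r||\beta_r|)dr+M^\eps_t.
\end{equation}

Fix $T>0$. Since $h\le n$ and $(X^\eps)$ is tight, the right-hand side at $t=T$ is bounded in probability, uniformly in $\eps$. Hence $\int_0^Tc(Z_r)h_r^3dr\to0$ in probability. As $c(Z)>0$ almost everywhere, $h\to0$ in measure on $\Omega\times[0,T]$. By dominated convergence and the bound on $[M^\eps]$, the right-hand side of \eqref{eq:Lyap} now tends to zero in probability, uniformly on $[0,T]$. We conclude that
\begin{equation}\label{eq:orbit}
\sup_{t\le T}\dist(X^\eps_t,GZ_t)\to0\qquad\text{in probability}.
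\end{equation}

{\em Step 3: The limit.} Regard $Z$ and $\beta$ as random elements of $L^1_{\rm loc}(\R_+;\R^n)$. The laws of $(\nu,Z,\beta,X^\eps,B^\eps)$ are tight. By Skorokhod's theorem there are $\eps_k\to0$ and copies $(\nu^k,Z^k,\beta^k,X^k,B^k)$ on another probability space that converge almost surely. We denote the limit by $(\nu,Z,\beta,X,B)$, since its first three components have the original law. In particular, for almost every $t$ the vector $Z_t$ lists the points of $\nu_t$, these are distinct, and $\beta_t=\mathbf b(t,Z_t)$.

By \eqref{eq:orbit}, for almost every $t$ we have $X_t=\sigma_tZ_t$ with a unique $\sigma_t\in G$. Hence $\sum_i\delta_{X^i_t}=\nu_t$ for all $t$, by continuity. If $z_k\to z$ and $x_k\to\sigma z$, where $z$ has distinct blocks, then $\Pi_{\eps_k}(x_k,z_k)\to\sigma$. Thus, almost surely, $\Pi_{\eps_k}(X^k_t,Z^k_t)\to\sigma_t$ boundedly and locally in measure. Passing to the limit in \eqref{eq:Xeps} gives
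\[
X_t=X_0+\int_0^t\sigma_r\mathbf b(r,Z_r)dr+B_t=X_0+\int_0^t\mathbf b(r,X_r)dr+B_t.
\]
Finally, the increments of $B^k$ after time $t$ are independent of $(X^k_r,B^k_r)_{r\le t}$, and this property is preserved under weak limits. So $B$ is a Brownian motion in the filtration generated by $(X,B)$, and $X$ is the required weak solution.
\end{proof}

\section{Nonnegative semimartingales near zero}\label{A:nonneg}

Both parts of the following lemma are standard consequences of It\^o's formula; see \citet[Chapter~VI]{RY99} for the underlying facts on local times. The first is a quantitative substitute for Lemma~B.1 of \citet{KL18}, according to which a nonnegative semimartingale does not diffuse at zero.

\begin{lemma}\label{L:nonneg}
Let $Y=Y_0+A+M$ be a nonnegative continuous semimartingale.
\begin{enumerate}
\item\label{L:nonneg:1} For $\theta\in(0,\infty]$ let $g_\theta(y)=\int_0^y1\wedge(2-r/\theta)^+dr$. Then $0\le g_\theta(y)\le y\wedge2\theta$ for $y\ge0$, and
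\[
\int_u^v\one_{\{Y_t\le\theta\}}d[Y]_t\le Y_v^2-2\int_u^vg_\theta(Y_t)dY_t,\qquad0\le u\le v.
\]
\item\label{L:nonneg:2} If $d[Y]_t\le CY_t\,dt$ for a constant $C$, then $\int_0^\cdot\one_{\{Y_t=0\}}dA_t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{L:nonneg:1}, apply It\^o's formula to $F(y)=2\int_0^yg_\theta(r)dr$, and use that $0\le F(y)\le y^2$ and $F''\ge2\cdot\one_{[0,\theta]}$ on $\R_+$.

For \ref{L:nonneg:2}, It\^o's formula gives, for $\theta\in(0,\infty)$,
\[
\theta\big(e^{-Y_0/\theta}-e^{-Y_t/\theta}\big)=\int_0^te^{-Y_r/\theta}dA_r+\int_0^te^{-Y_r/\theta}dM_r-\frac1{2\theta}\int_0^te^{-Y_r/\theta}d[Y]_r.
\]
Let $\theta\to0$. The left-hand side tends to zero, and the first integral tends to $\int_0^t\one_{\{Y_r=0\}}dA_r$. The stochastic integral has quadratic variation at most $C\theta t$. The last term is bounded in absolute value by $C\int_0^t(Y_r/\theta)e^{-Y_r/\theta}dr$, which tends to zero by dominated convergence.
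\end{proof}

\end{document}
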